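\documentclass[draftcls, letterpaper, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[noadjust]{cite}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\Ex}{\mathbb{E}}
\newcommand{\SW}{\mathsf{SW}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bcX}{\overline{\cX}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bw}{\bm{w}}
\newcommand{\bmf}{\bm{f}}
\newcommand{\markov}{ - \!\!\circ\!\! - }

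\title{Simple Proofs of Coding Theorems for Distributed Computing of Structured Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Function computation with side-information at the decoder is considered.
Kuzuoka and Watanabe determined the optimal rate for informative functions of smooth
sources, and for the type of a symbol-wise function of an i.i.d.\ source with arbitrary
support. Short, self-contained proofs of both theorems are given. The main observation is
that the solvable hyperedges, which govern the second theorem, are exactly the sets on
which a vector-valued form of the function splits into a term depending only on the
encoder's symbol and a term depending only on the decoder's symbol. A splitting yields a
code, and the outputs of a reliable decoder yield a splitting. With no additional work,
the proof determines the optimal rate for computing sums in any abelian group, including
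modulo-sums for sources without full support.
\end{abstract}

\section{Introduction}

An encoder holding $X^n$ sends one message to a decoder holding $Y^n$, and the decoder
must output $f_n(X^n,Y^n)$ with vanishing error probability. The Slepian-Wolf rate
\cite{SW73} always suffices for this task. The question is how far below that rate the
structure of $f_n$ allows one to go.

For symbol-wise functions of i.i.d.\ sources with full support, Han and Kobayashi
\cite{HK87} identified the functions that allow no saving. Orlitsky and Roche \cite{OR01}
expressed the optimal rate, for any support, as a conditional graph entropy. Beyond
symbol-wise functions, Ahlswede and Csisz\'ar \cite{AC81} found that even one output bit
can cost the full Slepian-Wolf rate; see \cite{EG83} for a shorter proof, and \cite{KW15}
for an extension to smooth sources, which may have memory.

Kuzuoka and Watanabe \cite{KW16} proved two coding theorems for functions lying between
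these cases. The first reduces the computation of an informative function of a smooth
source to Slepian-Wolf coding of a coarser source. The second concerns the type of
$(f(X_i,Y_i))_{i=1}^n$ for an i.i.d.\ source with arbitrary support, and identifies the
optimal rate with the entropy of a hypergraph defined by a condition on loops in the
support. Their converse method was later carried over to several encoders by Watanabe
\cite{W17}. We know of no earlier simplification of the proofs in \cite{KW16}.

\subsection{Contributions}

We prove both theorems of \cite{KW16} under their original hypotheses. No coding theorem
is quoted. The only tools are elementary entropy inequalities, Fano's inequality,
Markov's inequality, the volume bound for Hamming balls, and the weak law of large numbers.

Our main contribution concerns the hypergraph entropy formula (Theorem~\ref{thm:type}).
Let $F(x,y)$ be the unit vector indexed by $f(x,y)$, so that the type is
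$\frac1n\sum_iF(x_i,y_i)$. The loop condition on a hyperedge $w$ turns out to be
equivalent to the existence of a \emph{splitting}
\begin{align*}
F(x,y)=\alpha(x)+\beta(y)\qquad\text{for all $(x,y)$ in the support with $x\in w$}.
\end{align*}
This one identity replaces the three combinatorial lemmas \cite[Lemmas 1--3]{KW16}.
In the direct part of \cite{KW16}, the decoder considers all joint types with given
marginals, and an iterative cancellation of loops shows that they lead to the same
answer. Here the encoder adds up the $\alpha$ terms and the decoder adds up the $\beta$
terms. In the converse part, the outputs of the given decoder serve as $\beta$, so the
hyperedge that they define is solvable by construction. Fano's inequality then gives an
explicit finite-length bound, in place of a relaxed hypergraph entropy and a compactness
argument. Since only addition is used, the proof covers sums in any abelian group
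(Theorem~\ref{thm:sum}); in \cite{KW16}, modulo-sums are treated only for smooth sources.

For informative functions (Theorem~\ref{thm:smooth}), the converse in \cite{KW16} passes
through three coding arguments: an auxiliary code that corrects symbol errors, an
information-spectrum converse \cite[Lemmas 4 and 5]{KW16}, and the information-spectrum
direct theorem. We replace all three by a single random binning of a list.

Several ingredients are borrowed. Rerunning the decoder with one symbol of the
side-information changed is the idea of \cite{KW16}. So are the direct part of
Theorem~\ref{thm:smooth} and the plan of sending hyperedges together with a message of
zero rate. That a function on the edges of a graph has a potential if and only if its
cycle sums vanish is classical; see, e.g., \cite{Z89}. Protocols whose parties end with
additive shares of the output are studied in communication complexity \cite{FLLN23}, and
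Sherstov \cite{S26} uses them to prove XOR lemmas. Finally, the hyperedges are conveyed by
Wyner-Ziv coding \cite{WZ76}. For this step \cite{KW16} quotes the typicality analysis,
whereas we give a short complete proof by a one-way version of the sampling scheme of
Braverman and Rao \cite{BR14}; see \cite{LA18} for a related approach.

\subsection{Organization of Paper}

Sec.~\ref{sec:problem} sets up the problem. Sec.~\ref{sec:idea} explains splitting on an
example and proves a lemma common to both converses. Sec.~\ref{sec:smooth} treats smooth
sources, and Sec.~\ref{sec:restricted} treats restricted supports; these two sections are
independent of each other. Sec.~\ref{sec:conclusion} concludes, and the two remaining
lemmas are proved in the appendices.

\subsection{Notation}

The alphabets $\cX$, $\cY$, $\cV$ are finite, and $[1:n]:=\{1,\dots,n\}$. Sequences of
length $n$ are written as $\bx$, or as $X^n$ when random. The type of a sequence is its
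empirical distribution. We write $\by^{(-i)}$ for $\by$ with the $i$th symbol deleted, and
$b\by^{(-i)}$ for $\by$ with the $i$th symbol set to $b$; $Y^{(-i)}$ and $bY^{(-i)}$ are
obtained from $Y^n$ in the same way. The Hamming distance is $d_H$, the binary entropy is
$h$, and the conditional mutual information is $I(\cdot\wedge\cdot|\cdot)$. A Markov chain
is written as $W\markov X\markov Y$. Logarithms are binary.

\section{Problem Formulation}\label{sec:problem}

A source $(\bX,\bY)=\{(X^n,Y^n)\}_{n\ge1}$ is an arbitrary sequence of random pairs on
$\cX^n\times\cY^n$. Let $\bmf=\{f_n\}_{n\ge1}$, where $f_n\colon\cX^n\times\cY^n\to\cZ_n$.
A code consists of maps $\varphi_n\colon\cX^n\to\cM_n$ and
$\psi_n\colon\cM_n\times\cY^n\to\cZ_n$. Its message and its error probability are
\begin{align*}
M:=\varphi_n(X^n),\qquad \varepsilon_n:=\Pr\big(\psi_n(M,Y^n)\ne f_n(X^n,Y^n)\big).
\end{align*}

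\begin{definition}[Optimal Rate]
The optimal rate $R(\bX|\bY|\bmf)$ is the infimum of $\limsup_n\frac1n\log|\cM_n|$ over
all sequences of codes with $\varepsilon_n\to0$. When the decoder has to output $X^n$
itself, this rate is written as $R_{\SW}(\bX|\bY)$.
\end{definition}

\begin{definition}[Smooth Source \cite{KW15}]
A source is \emph{smooth} (with respect to $\bY$) if there is $q\in(0,1)$ such that
$P_{X^nY^n}(\bx,\hat{\by})\ge qP_{X^nY^n}(\bx,\by)$ for all $n$, all $\bx$, and all
$\by,\hat{\by}$ that differ in one position.
\end{definition}

\section{Motivating Idea}\label{sec:idea}

Consider the card game of \cite{OR01,KW16}. In each round, $(X_i,Y_i)$ is a uniformly
chosen pair of distinct elements of $\{0,1,2\}$, and the decoder wants its number of wins
$\sum_iF(X_i,Y_i)$, where $F(x,y):=\bm1[x<y]$. For $x\neq y$, we have
\begin{align}\label{eq:card}
F(x,y)=\begin{cases}
\bm1[y\ne0]&\text{if }x\in\{0,1\},\\
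\bm1[y=2]&\text{if }x\in\{1,2\},\\
\bm1[x=0]&\text{if }x\in\{0,2\}.
\end{cases}
\end{align}
Suppose that the encoder names, for each round, one of these three sets containing $X_i$.
Then every round can be scored by one of the parties alone. The encoder reports the total
of the rounds that it scores, which takes only about $\log n$ bits, and the decoder adds
the rest.

Conversely, take any code for this sum and run its decoder with $b$ in place of $Y_i$. If
the output $D_i(b)$ is correct, then
\begin{align}\label{eq:idea}
F(X_i,b)=-\sum_{j\ne i}F(X_j,Y_j)+D_i(b).
\end{align}
The first term on the right does not depend on $b$, and the decoder knows the second.
Thus the code itself supplies a decomposition like \eqref{eq:card}. The following lemma,
a form of the key estimate of \cite{KW16}, says that these outputs are usually all correct.

\begin{lemma}\label{lem:rerun}
Fix $i\in[1:n]$, and suppose that every nonzero conditional probability of $Y_i$ given
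$(X^n,Y^{(-i)})$ is at least $\rho>0$. For any code, let $D_i(b):=\psi_n(M,bY^{(-i)})$.
Then, with probability at least $1-\varepsilon_n/\rho$,
\begin{align}\label{eq:good}
D_i(b)=f_n(X^n,bY^{(-i)})\quad\text{for all $b\in\cY$ with }P_{X^nY^n}(X^n,bY^{(-i)})>0.
\end{align}
\end{lemma}

\begin{IEEEproof}
Whether \eqref{eq:good} holds is determined by $(X^n,Y^{(-i)})$. Given a value of this
pair for which it fails at some $b$, we have $Y_i=b$ with probability at least $\rho$, and
then the code errs. Hence $\varepsilon_n\ge\rho\Pr(\text{\eqref{eq:good} fails})$.
\end{IEEEproof}

\section{Results for Smooth Sources}\label{sec:smooth}

\subsection{Informative Functions}

Fix a partition $\bcX$ of $\cX$. Let $[x]$ be the block containing $x$, and put
$[\bx]:=([x_1],\dots,[x_n])$ and $[\bX]:=\{[X^n]\}_{n\ge1}$.

\begin{definition}[Informative Function \cite{KW16}]
The function $f_n$ is \emph{$\bcX$-informative} if the following hold.
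\begin{enumerate}
\item For every $i\in[1:n]$, some map $\xi_n^{(i)}\colon\cZ_n^{|\cY|}\to\bcX$ satisfies
$\xi_n^{(i)}\big((f_n(\bx,b\by^{(-i)}))_{b\in\cY}\big)=[x_i]$ for all $\bx,\by$.
\item If $\hat{\bx}$ is obtained by permuting the positions of $\bx$, and
$[\hat{\bx}]=[\bx]$, then $f_n(\hat{\bx},\by)=f_n(\bx,\by)$ for all $\by$.
\end{enumerate}
\end{definition}

\subsection{Coding Theorem}

\begin{theorem}[{\cite[Theorem 1]{KW16}}]\label{thm:smooth}
If $(\bX,\bY)$ is smooth and every $f_n$ is $\bcX$-informative, then
\begin{align*}
R(\bX|\bY|\bmf)=R_{\SW}([\bX]|\bY).
\end{align*}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:smooth}}

\begin{IEEEproof}[Converse part]
Take codes for $\bmf$ with $\varepsilon_n\to0$, and fix $0<\delta<1/2$. Given
$(X^n,Y^{(-i)})$, the likeliest value of $Y_i$ has probability at least $1/|\cY|$. By
smoothness, every value therefore has probability at least $\rho:=q/|\cY|$. Define
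$\bm u(m,\by)\in\bcX^n$ by
\begin{align*}
u_i(m,\by):=\xi_n^{(i)}\big((\psi_n(m,b\by^{(-i)}))_{b\in\cY}\big).
\end{align*}
By Lemma~\ref{lem:rerun} and Condition 1),
$\Ex\,d_H(\bm u(M,Y^n),[X^n])\le n\varepsilon_n/\rho$. Let $\cL(\by)\subseteq\bcX^n$ be the
union, over \emph{all} $m\in\cM_n$, of the Hamming balls of radius $n\delta$ around
$\bm u(m,\by)$. The volume bound and Markov's inequality give
\begin{align*}
|\cL(\by)|\le\lambda_n:=|\cM_n|\,2^{nh(\delta)}|\cX|^{n\delta},
\qquad
\Pr\big([X^n]\notin\cL(Y^n)\big)\le\frac{\varepsilon_n}{\rho\delta}.
\end{align*}
Assign the elements of $\bcX^n$ independently and uniformly to
$\lceil2^{n\delta}\lambda_n\rceil$ bins. A new encoder sends the bin of $[X^n]$, and a new
decoder outputs a member of $\cL(Y^n)$ in that bin, if there is one. On average, and hence
for some assignment, the error probability is at most
$\varepsilon_n/(\rho\delta)+2^{-n\delta}\to0$. Therefore
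\begin{align*}
R_{\SW}([\bX]|\bY)\le R(\bX|\bY|\bmf)+h(\delta)+\delta\log|\cX|+\delta,
\end{align*}
and we let $\delta\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Direct part]
The encoder uses a Slepian-Wolf code for $[X^n]$ and appends the type of $X^n$, which has
at most $(n+1)^{|\cX|}$ values. The decoder picks any $\hat{\bx}$ with the decoded block
sequence and the received type, and outputs $f_n(\hat{\bx},Y^n)$. If $[X^n]$ was decoded
correctly, such a sequence exists and is a rearrangement of $X^n$, so the output is correct
by Condition 2).
\end{IEEEproof}

\section{Results for Restricted Supports}\label{sec:restricted}

From now on, the source is i.i.d.\ with an arbitrary distribution $P_{XY}$, whose support
is $\cS$. Symbols of zero marginal probability play no role and are discarded. For
$f\colon\cX\times\cY\to\cV$, let $f_n^{\mathsf t}(\bx,\by)$ be the type of
$(f(x_1,y_1),\dots,f(x_n,y_n))$.

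\subsection{Hypergraph Entropy}

Let $\cG=(\cX,\cE)$ be a hypergraph, where $\cE$ is a family of subsets covering $\cX$.
Its conditional entropy is
\begin{align}\label{eq:HG}
H_{\cG}(X|Y):=\min I(W\wedge X|Y),
\end{align}
where $W$ ranges over the $\cE$-valued random variables with $W\markov X\markov Y$ and
$\Pr(X\in W)=1$.

\subsection{Solvable Hyperedge and Splitting}

\begin{definition}[Solvable Hyperedge \cite{KW16}]\label{def:solvable}
A \emph{simple loop} in $w\subseteq\cX$ is given by distinct $a_0,\dots,a_{k-1}\in w$ and
distinct $b_0,\dots,b_{k-1}\in\cY$ such that $(a_j,b_j)\in\cS$ and $(a_j,b_{j+1})\in\cS$
for all $j$, where $b_k:=b_0$. The set $w$ is \emph{solvable} for $(\cS,f)$ if every simple
loop in $w$ satisfies
\begin{align}\label{eq:count}
|\{j:f(a_j,b_j)=v\}|=|\{j:f(a_j,b_{j+1})=v\}|\quad\text{for all }v\in\cV.
\end{align}
\end{definition}

Let $F(x,y)\in\mathbb Z^{\cV}$ be the unit vector indexed by $f(x,y)$. Then
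$nf_n^{\mathsf t}$ equals
\begin{align}\label{eq:sum}
F_n(\bx,\by):=\sum_{i=1}^nF(x_i,y_i),
\end{align}
and \eqref{eq:count} reads
\begin{align}\label{eq:loop}
\sum_{j=0}^{k-1}\big[F(a_j,b_j)-F(a_j,b_{j+1})\big]=0.
\end{align}
Both formulas make sense for any map $F$ from $\cX\times\cY$ to an abelian group $\Gamma$.
In this generality, we call $w$ \emph{$F$-solvable} if every simple loop in $w$ satisfies
\eqref{eq:loop}. Singletons are always $F$-solvable. The next lemma, proved in
Appendix~\ref{app:split}, is the only place where the proof deals with loops.

\begin{lemma}[Splitting]\label{lem:split}
A set $w\subseteq\cX$ is $F$-solvable if and only if there are maps
$\alpha\colon w\to\Gamma$ and $\beta\colon\cY\to\Gamma$ such that
\begin{align}\label{eq:split}
F(x,y)=\alpha(x)+\beta(y)\quad\text{for all }(x,y)\in\cS\text{ with }x\in w.
\end{align}
\end{lemma}

\subsection{Coding Theorem}

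\begin{theorem}[{\cite[Theorem 2]{KW16}}]\label{thm:type}
Let $\cG=(\cX,\cE)$, where $\cE$ consists of the maximal solvable sets for $(\cS,f)$. Then
\begin{align*}
R(\bX|\bY|\bmf^{\mathsf t})=H_{\cG}(X|Y).
\end{align*}
\end{theorem}

By \eqref{eq:sum} and \eqref{eq:loop}, this is the unit-vector case of the following statement.

\begin{theorem}\label{thm:sum}
Let $F$ map $\cX\times\cY$ to an abelian group, and let $\bm F=\{F_n\}_{n\ge1}$ be given by
\eqref{eq:sum}. Let $\cG=(\cX,\cE)$, where $\cE$ consists of the maximal $F$-solvable sets. Then
\begin{align*}
R(\bX|\bY|\bm F)=H_{\cG}(X|Y).
\end{align*}
\end{theorem}

\begin{example}
In the card game of Sec.~\ref{sec:idea}, regard $F(x,y)=\bm1[x<y]$ as an element of
$\mathbb Z$ or of $\mathbb Z_2$. In both cases the three two-element sets are $F$-solvable
by \eqref{eq:card}, while $\{0,1,2\}$ is not, because
\begin{align*}
F(0,1)-F(0,2)+F(1,2)-F(1,0)+F(2,0)-F(2,1)=1.
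\end{align*}
The objective in \eqref{eq:HG} is convex in $P_{W|X}$ and invariant under relabeling the
cards. It is therefore minimized by choosing $W$ uniformly between the two hyperedges
containing $X$, which gives $H(W|Y)-H(W|X)=\frac32-1=\frac12$. This is the rate found in
\cite{KW16} for the number of wins. Theorem~\ref{thm:sum} shows that the parity of this
number already requires the same rate.
\end{example}

\subsection{Proof of Theorem \ref{thm:sum}}

\begin{IEEEproof}[Converse part]
Given $(X^n,Y^{(-i)})$, the symbol $Y_i$ has distribution $P_{Y|X}(\cdot|X_i)$. Thus
Lemma~\ref{lem:rerun} applies with $\rho:=\min_{(x,y)\in\cS}P_{Y|X}(y|x)$, and
\eqref{eq:good} covers all $b$ with $(X_i,b)\in\cS$. Take a code for $F_n$ with
$\gamma:=\varepsilon_n/\rho\le1/2$, and define\footnote{For the type function, this is the
set that \cite{KW16} calls the compatible hyperedge.}
\begin{align*}
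\hat W_i:=\big\{a\in\cX:\ F(a,b)-D_i(b)\text{ is the same for all $b$ with }(a,b)\in\cS\big\}.
\end{align*}
This set is a function of $(M,Y^{(-i)})$. It is $F$-solvable, since \eqref{eq:split} holds
on it with $\beta=D_i$ and with $\alpha(a)$ equal to the common value. Under
\eqref{eq:good}, it contains $X_i$ by \eqref{eq:idea}. Hence
$\Pr(X_i\notin\hat W_i)\le\gamma$.

Let $W_i:=\hat W_i$ if $X_i\in\hat W_i$, and $W_i:=\{X_i\}$ otherwise. Then $W_i$ is always
an $F$-solvable set containing $X_i$. It is a function of $(X^n,Y^{(-i)})$, so
$W_i\markov X_i\markov Y_i$. Enlarging $W_i$ to a member of $\cE$ by a fixed rule cannot
increase mutual information, and so
\begin{align}\label{eq:single}
I(W_i\wedge X_i|Y_i)\ge H_{\cG}(X|Y).
\end{align}
Also, $W_i$ takes at most $2^{|\cX|}$ values and $\Pr(W_i\ne\hat W_i)\le\gamma$, so Fano's
inequality gives
\begin{align}\label{eq:fano}
H(W_i|M,Y^n)\le h(\gamma)+\gamma|\cX|.
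\end{align}
Consequently,
\begin{align*}
\log|\cM_n|&\ge H(X^n|Y^n)-H(X^n|M,Y^n)\\
&\ge\sum_{i=1}^n\big[H(X_i|Y_i)-H(X_i|M,Y^n)\big]\\
&\ge\sum_{i=1}^n\big[H(X_i|Y_i)-H(X_i|W_i,Y_i)-H(W_i|M,Y^n)\big]\\
&\ge n\big[H_{\cG}(X|Y)-h(\gamma)-\gamma|\cX|\big],
\end{align*}
where the last step uses \eqref{eq:single} and \eqref{eq:fano}. If $\varepsilon_n\to0$, then
$\gamma\to0$, and we obtain $R(\bX|\bY|\bm F)\ge H_{\cG}(X|Y)$.
\end{IEEEproof}

\begin{IEEEproof}[Direct part]
By Lemma~\ref{lem:split}, fix a splitting $(\alpha_w,\beta_w)$ for each $w\in\cE$. Let
$\delta>0$, and apply Lemma~\ref{lem:send} in Appendix~\ref{app:send} to a minimizer $W$ in
\eqref{eq:HG}. It provides a code of asymptotic rate $H_{\cG}(X|Y)+2\delta$ in which the
encoder selects hyperedges $w_i\ni X_i$, $i\in[1:n]$, and the decoder recovers all of them
with probability tending to one. With probability one, all $(X_i,Y_i)$ lie in $\cS$, and then
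\begin{align*}
F_n(X^n,Y^n)=\sum_{i=1}^n\alpha_{w_i}(X_i)+\sum_{i=1}^n\beta_{w_i}(Y_i).
\end{align*}
The encoder appends the first sum to its message, and the decoder adds the second. The
first sum is determined by the joint type of $(\bw,X^n)$, so it has at most
$(n+1)^{|\cE||\cX|}$ values and does not affect the rate. Letting $\delta\to0$ gives
$R(\bX|\bY|\bm F)\le H_{\cG}(X|Y)$.
\end{IEEEproof}

\section{Conclusion}\label{sec:conclusion}

We have given elementary proofs of the two coding theorems of Kuzuoka and Watanabe. The
splitting lemma also explains why their hypergraph is the right one: to compute a sum,
the parties need only hold additive shares of each term, and a solvable hyperedge is exactly
the information about $X_i$ that makes this possible. It would be interesting to know
whether a similar decomposition governs symmetric functions that are not sums.

\appendices

\section{Technical Lemma}\label{app:send}

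The following is the form of Wyner-Ziv coding that we need. The construction is adapted
from \cite{BR14}.

\begin{lemma}\label{lem:send}
Let $(X^n,Y^n)$ be i.i.d.\ copies of $(X,Y)$. Let $W$ take values in a finite set $\cW$ with
$W\markov X\markov Y$, put $I:=I(W\wedge X|Y)$, and let $\delta>0$. Then there are maps
$g_n\colon\cX^n\to\cW^n$ with $P^n_{W|X}(g_n(\bx)|\bx)>0$ for all $\bx$, and codes with
$K:=\lceil2^{n(I+2\delta)}\rceil$ messages that compute $g_n(X^n)$ with vanishing error
probability.
\end{lemma}

\begin{IEEEproof}
Put $\lambda:=2^{n(I+\delta)}$ and $N:=|\cW|^n$. Draw points $T_1,T_2,\dots$ uniformly from
$\cW^n\times[0,1)$ and labels $L_1,L_2,\dots$ uniformly from $[1:K]$, independently of each
other and of the source. The sets
\begin{align*}
\cA_{\bx}:=\{(\bw,t):t<P^n_{W|X}(\bw|\bx)\},\qquad
\cB_{\by}:=\{(\bw,t):t<\lambda P^n_{W|Y}(\bw|\by)\}
\end{align*}
satisfy $\Pr(T_j\in\cA_{\bx})=1/N$ and $\Pr(T_j\in\cB_{\by})\le\lambda/N$. The encoder
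finds the first index $J$ with $T_J\in\cA_{\bx}$, defines $g_n(\bx)$ as the
$\cW^n$-component of $T_J$, and sends $L_J$. Clearly $P^n_{W|X}(g_n(\bx)|\bx)>0$. The decoder
outputs the $\cW^n$-component of the first point in $\cB_{\by}$ that carries the received
label, or a default value if there is none. An error can occur in only two ways.

First, $T_J$ may lie outside $\cB_{\by}$. With $W^n:=g_n(X^n)$, this implies
\begin{align}\label{eq:tail}
\frac1n\sum_{i=1}^n\log\frac{P_{W|X}(W_i|X_i)}{P_{W|Y}(W_i|Y_i)}>I+\delta.
\end{align}
Since $T_J$ is uniform on $\cA_{\bx}$, the sequence $g_n(\bx)$ has distribution
$P^n_{W|X}(\cdot|\bx)$. Hence the triples $(W_i,X_i,Y_i)$ are i.i.d.\ copies of $(W,X,Y)$.
The summands in \eqref{eq:tail} have mean $H(W|Y)-H(W|X)=I$, so the probability of
\eqref{eq:tail} vanishes by the law of large numbers.

Second, some $j<J$ may have $T_j\in\cB_{\by}$ and $L_j=L_J$. Fix $\bx$ and $\by$. The labels
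are independent of the points, the event $\{J\ge j\}$ is independent of $T_j$, and
$\Ex J=N$. So the probability of this case is at most
\begin{align*}
\frac1K\sum_{j\ge1}\Pr(J\ge j)\Pr(T_j\in\cB_{\by})\le\frac1K\cdot N\cdot\frac{\lambda}{N}\le2^{-n\delta}.
\end{align*}

Almost surely, $J$ is finite for every $\bx$. We fix such a realization of the points and
labels whose error probability does not exceed the average.
\end{IEEEproof}

\section{Proof of Lemma \ref{lem:split}}\label{app:split}

\begin{IEEEproof}
If \eqref{eq:split} holds, then the left side of \eqref{eq:loop} is
$\sum_j[\beta(b_j)-\beta(b_{j+1})]=0$.

Conversely, let $w$ be $F$-solvable. Consider the bipartite graph with parts $w$ and $\cY$
and edge set $\cS\cap(w\times\cY)$; every cycle of this graph is a simple loop. In each
component, choose a spanning tree and give its root the value $0$. Moving away from the
root, define $\alpha$ and $\beta$ so that \eqref{eq:split} holds on every tree edge. Any
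other edge closes a cycle with tree edges. By \eqref{eq:loop} and the first paragraph, the
alternating sum of $F(x,y)-\alpha(x)-\beta(y)$ around this cycle is zero. The tree edges
contribute zero, so \eqref{eq:split} holds on the remaining edge as well.
\end{IEEEproof}

\begin{thebibliography}{99}

\bibitem{AC81}
R.~Ahlswede and I.~Csisz\'ar, ``To get a bit of information may be as hard as to get full
information,'' \emph{IEEE Trans. Inf. Theory}, vol.~27, no.~4, pp.~398--408, 1981.

\bibitem{BR14}
M.~Braverman and A.~Rao, ``Information equals amortized communication,''
\emph{IEEE Trans. Inf. Theory}, vol.~60, no.~10, pp.~6058--6069, 2014; arXiv:1106.3595.

\bibitem{EG83}
A.~El~Gamal, ``A simple proof of the Ahlswede--Csisz\'ar one-bit theorem,''
\emph{IEEE Trans. Inf. Theory}, vol.~29, no.~6, pp.~931--933, 1983.

\bibitem{FLLN23}
L.~Fontes, S.~Laplante, M.~Lauri\`ere, and A.~Nolin, ``The communication complexity of
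functions with large outputs,'' arXiv:2304.00391, 2023.

\bibitem{HK87}
T.~S. Han and K.~Kobayashi, ``A dichotomy of functions $F(X,Y)$ of correlated sources
$(X,Y)$ from the viewpoint of the achievable rate region,''
\emph{IEEE Trans. Inf. Theory}, vol.~33, no.~1, pp.~69--76, 1987.

\bibitem{KW15}
S.~Kuzuoka and S.~Watanabe, ``A dichotomy of functions in distributed coding: An
information spectral approach,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~9,
pp.~5028--5041, 2015; arXiv:1408.5971.

\bibitem{KW16}
S.~Kuzuoka and S.~Watanabe, ``On distributed computing for functions with certain
structures,'' arXiv:1602.08204, 2016.

\bibitem{LA18}
C.~T. Li and V.~Anantharam, ``A unified framework for one-shot achievability via the
Poisson matching lemma,'' arXiv:1812.03616, 2018.

\bibitem{OR01}
A.~Orlitsky and J.~R. Roche, ``Coding for computing,''
\emph{IEEE Trans. Inf. Theory}, vol.~47, no.~3, pp.~903--917, 2001.

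\bibitem{S26}
A.~A. Sherstov, ``Optimal XOR lemmas for information complexity,'' arXiv:2611.30432, 2026.

\bibitem{SW73}
D.~Slepian and J.~K. Wolf, ``Noiseless coding of correlated information sources,''
\emph{IEEE Trans. Inf. Theory}, vol.~19, no.~4, pp.~471--480, 1973.

\bibitem{W17}
S.~Watanabe, ``A classification of functions in multiterminal distributed computing,''
arXiv:1712.02985, 2017.

\bibitem{WZ76}
A.~D. Wyner and J.~Ziv, ``The rate-distortion function for source coding with side
information at the decoder,'' \emph{IEEE Trans. Inf. Theory}, vol.~22, no.~1, pp.~1--10, 1976.

\bibitem{Z89}
T.~Zaslavsky, ``Biased graphs. I. Bias, balance, and gains,''
\emph{J. Combin. Theory Ser. B}, vol.~47, no.~1, pp.~32--52, 1989.

\end{thebibliography}
\end{document}
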